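\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{fact}[thm]{Fact}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\dv}{\mathrel{|_{p}}}
\newcommand{\sd}{\mathbin{\triangle}}

\begin{document}

\title{An elementary approach to the $p$-adic expansions of the integers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Alouf and d'Elb\'ee proved that the expansion of $(\Z,+,0)$ by the $p$-adic valuations of $n$ primes eliminates quantifiers in a natural language and has dp-rank $n$, and that for $n=1$ no structure lies strictly between it and $(\Z,+,0)$. We give short, self-contained proofs of all three theorems. Quantifiers are eliminated by substituting explicit test terms. Minimality follows by looking at the periods of the fibres of a definable set, with no stability theory and no nonstandard models. The same argument determines the intermediate structures for any set of primes.
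\end{abstract}

\maketitle

\section{Introduction}

For some time, Presburger arithmetic was the only proper expansion of $(\Z,+,0)$ known to be dp-minimal, and it was asked in \cite[Question 5.32]{ADHMS} whether all dp-minimal expansions of $(\Z,+,0)$ are among its reducts. Alouf and d'Elb\'ee \cite{AD} showed that the $p$-adic valuations are counterexamples. Further examples have been found since; see \cite{Alouf} for an overview.

Let $v_p\colon\Z\to\N\cup\{\infty\}$ be the $p$-adic valuation, and write $a\dv b$ for $v_p(a)\le v_p(b)$. Given a finite or infinite set $P$ of primes, put $\cZ_P=(\Z,+,0,(|_p)_{p\in P})$ and $T_P=\operatorname{Th}(\cZ_P)$, and write $\cZ_p$ for $\cZ_{\{p\}}$. The language $L_P^E$ consists of that of $\cZ_P$ together with $-$, $1$ and predicates $D_m$ for the subgroups $m\Z$, $m\ge1$. The first two results which we reprove are the following.

\begin{thm}[{\cite[Theorem 1.1]{AD}}]\label{thm:QE}
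If $P\neq\emptyset$, then $T_P$ has quantifier elimination in $L_P^E$.
\end{thm}

\begin{thm}[{\cite[Theorem 1.2]{AD}}]\label{thm:dp}
If $P\neq\emptyset$, then $T_P$ has dp-rank $|P|$. In particular, $\cZ_p$ is dp-minimal.
\end{thm}

Results similar to Theorem~\ref{thm:QE} were obtained independently by Guignot (see \cite{AD}) and by Mariaule \cite{Mariaule}. Clausen \cite{Clausen} later proved a two-sorted quantifier elimination, and dp-minimality, for the valuation attached to any descending chain of subgroups of $\Z$.

In \cite{AD}, Theorem~\ref{thm:QE} is proved by comparing models of a many-sorted axiom system, and Theorem~\ref{thm:dp} is derived from the dp-minimality of the field $\mathbb{Q}_p$. We keep two ideas from that paper: formulas are reduced to balls, and different primes are separated by the Chinese remainder theorem. The elimination itself we carry out in $\Z$, by the method of test terms, which is familiar from Presburger arithmetic \cite{Cooper} and from linear problems in valued fields \cite{Weispfenning}. For the dp-rank we use the usual argument that VC-minimal theories are dp-minimal (see \cite{Adler,DGL}), so that $\mathbb{Q}_p$ is not needed.

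The largest simplification concerns the third result, which is about reducts.

\begin{defn}
Of two structures with the same universe, the first is a \textbf{reduct} of the second, and the second an \textbf{expansion} of the first, if every set definable in the first is definable in the second. Parameters are allowed. They are \textbf{interdefinable} if each is a reduct of the other. When parameters are forbidden, we add the prefix ``$\emptyset$-'' to these words.
\end{defn}

Conant \cite{Conant} showed that no structure lies strictly between $(\Z,+,0)$ and $(\Z,+,0,<)$. The $p$-adic counterpart, and its version for elementary extensions, read as follows.

\begin{thm}[{\cite[Corollary 1.12]{AD}}]\label{thm:min}
Let $\cR$ be an expansion of $(\Z,+,0)$ and a reduct of $\cZ_p$. Then $\cR$ is interdefinable with $(\Z,+,0)$ or with $\cZ_p$.
\end{thm}

\begin{cor}[{\cite[Theorem 1.11]{AD}}]\label{cor:ext}
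Let $(\Z^*,+,0,1,|_p)\succeq(\Z,+,0,1,|_p)$. Any $\emptyset$-expansion of $(\Z^*,+,0,1)$ which is a $\emptyset$-reduct of $(\Z^*,+,0,1,|_p)$ is $\emptyset$-interdefinable with one of these two structures.
\end{cor}

The only earlier proof that we know of is the original one, which has two cases. If $\cR$ is stable, it combines Theorem~\ref{thm:dp} with the theorem of Conant and Pillay \cite{CP} that no proper stable expansion of $(\Z,+,0)$ has finite dp-rank. If $\cR$ is unstable, it finds a new unary set in a saturated model, and turns this set into a subgroup through a long analysis of Swiss cheeses of nonstandard radii. A related general theorem, on expansions which add no unary sets, is proved in \cite{AFK}, again by stability theory.

Our proof needs none of this. Every fibre of a definable set is periodic up to a bounded number of points, so its group of periods is definable in $\cR$, uniformly in the fibre. If the least periods are unbounded, these groups define $|_p$. If they are bounded, the set can be rebuilt from congruences, linear equations and definable sets in fewer variables. Induction on the number of variables is also the framework of \cite{Conant}, and stabilizers are a standard tool in the model theory of groups. What makes the proof short is that here one stabilizer settles both cases.

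Sections~\ref{sec:balls}--\ref{sec:min} contain the proofs of the four statements above. The only result that we quote is the equivalence of two standard definitions of dp-rank. Section~\ref{sec:several} is a supplement, in which we extend Theorem~\ref{thm:min} to several primes.

\section{Balls and basic formulas}\label{sec:balls}

Throughout, $x$ is a single variable and $y$ is a tuple. Terms of $L_P^E$ are affine forms with integer coefficients. In particular, every integer is a term, so parameters from $\Z$ need no separate treatment. Equivalence of formulas means equivalence in $\Z$.

For a prime $p$ and $t,s\in\Z$, the set
\[
B_p(t,s)=\{x\in\Z : s\dv x-t\}
\]
is called a \emph{$p$-ball}. It is $\{t\}$ if $s=0$, and $t+p^{v_p(s)}\Z$ otherwise. If two $p$-balls meet, then one contains the other.

\begin{defn}
Let $p$ be any prime. A \textbf{$p$-ball formula}, with \textbf{centre} $t$, is a formula $s(y)\dv x-t(y)$, where $s$ and $t$ are terms, and $s$ is constant if $p\notin P$.
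\end{defn}

For $p\notin P$ this abbreviates $x=t(y)$ or $D_{p^{v_p(s)}}(x-t(y))$, according as $s=0$ or not. Thus ball formulas are always quantifier-free $L_P^E$-formulas.

\begin{lem}\label{lem:normal}
Every quantifier-free $L_P^E$-formula $\phi(x,y)$ is equivalent to $\psi(Nx,y)$, for some $N\ge1$ and some Boolean combination $\psi(x,y)$ of ball formulas and quantifier-free formulas in $y$.
\end{lem}

\begin{proof}
It suffices to express each atomic formula by quantifier-free formulas in $y$ and formulas $s(y)\dv ax-t(y)$, where $a\ne0$ and $s$ is constant if $p\notin P$. Indeed, we can then take a common multiple $N$ of the coefficients $a$, and multiply both sides of each such formula by $N/a$.

Let $A$ and $B$ be terms in which $x$ has coefficients $a$ and $b$. The equation $A=0$ is $0\dv A$, and $D_m(A)$ is the conjunction of $m\dv A$ over the primes $p$ dividing $m$. There remains $A\dv B$ with $p\in P$ and $a\neq0$. Its two sides can be exchanged by the rule
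\begin{equation}\label{eq:swap}
A\dv B\iff B=0\ \vee\ \neg(pB\dv A).
\end{equation}
Suppose that $v_p(a)\le v_p(b)$. Then $aA\dv bA$ always holds, so
\[
A\dv B\iff aA\dv aB\iff aA\dv aB-bA.
\]
The term $aB-bA$ does not involve $x$, and \eqref{eq:swap} moves it to the left, as required. If instead $v_p(b)<v_p(a)$, then \eqref{eq:swap} reduces $A\dv B$ to $pB\dv A$, which falls under the previous case.
\end{proof}

The next lemma supplies the test terms. It is an easy prime-power relative of the theorem of Crittenden and Vanden Eynden \cite{CVE} on coverings by arithmetic progressions.

\begin{lem}\label{lem:test}
If a family of at most $k$ $p$-balls covers the points $t+rs$ for $0\le r<p^k$, then it covers $B_p(t,s)$.
\end{lem}

\begin{proof}
We use induction on $k$, the case $k=0$ being vacuous. We may assume that no member of the family contains $B=B_p(t,s)$. Then $s\ne0$, and $B$ is partitioned by the balls $B^j=B_p(t+js,ps)$, $0\le j<p$. A member which meets $B$ lies inside a single $B^j$. Each $B^j$ contains at least one member, since $t+js$ is covered. Hence each $B^j$ meets at most $k-1$ members. These cover the points $(t+js)+r(ps)$ for $0\le r<p^{k-1}$, so by induction they cover $B^j$.
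\end{proof}

\section{Quantifier elimination}\label{sec:QE}

\begin{proof}[Proof of Theorem~\ref{thm:QE}]
We must eliminate the quantifier from $\exists x\,\phi(x,y)$, where $\phi$ is quantifier-free. In the notation of Lemma~\ref{lem:normal}, this formula is equivalent to $\exists x\,(D_N(x)\wedge\psi(x,y))$, and $D_N(x)$ is a conjunction of ball formulas. Passing to disjunctive normal form and pulling out the formulas in $y$, we may assume that $\phi=\bigwedge_{p\in F}\phi_p$, where $F$ is a finite set of primes and $\phi_p$ is a conjunction of $p$-ball formulas and their negations.

\emph{One prime.} Suppose that $\phi_p$ has $k$ negated conjuncts, and that its other conjuncts say $x\in B_p(t_i(y),s_i(y))$ for $i\in I$. By adding the conjunct $x\in B_p(0,1)$ we ensure that $I\neq\emptyset$. Then
\[
\exists x\,\phi_p(x,y)\iff\bigvee_{i\in I}\ \bigvee_{0\le r<p^k}\phi_p\bigl(t_i(y)+rs_i(y),\,y\bigr).
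\]
Indeed, if there is a solution for a given value of $y$, then the balls indexed by $I$ form a chain. The smallest of them is not covered by the $k$ excluded balls, so by Lemma~\ref{lem:test} one of its test points is a solution.

\emph{Several primes.} Let $C$ be the set of centres occurring in $\phi$. Then
\[
\exists x\,\phi(x,y)\iff\bigvee_{t\in C}\phi(t(y),y)\ \vee\ \bigwedge_{p\in F}\exists x\Bigl(\phi_p(x,y)\wedge\bigwedge_{t\in C}x\ne t(y)\Bigr).
\]
The implication from left to right is clear. For the converse, fix $y$, and suppose that each $\phi_p$ has a solution $x_p$ which is not one of the $t(y)$. An integer congruent to $x_p$ modulo a high enough power of $p$ lies in exactly the same balls of $\phi_p$ as $x_p$ does. So the Chinese remainder theorem gives a common solution.

Finally, $x\ne t(y)$ is the negation of a $p$-ball formula, so the case of one prime removes all the quantifiers on the right.
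\end{proof}

\section{The dp-rank of $T_P$}\label{sec:dp}

In this section only, we work in a monster model. We recall the two usual descriptions of dp-rank.

\begin{fact}[{\cite[Proposition 4.22]{Simon}}]\label{fact:dp}
For a complete theory and a cardinal $\kappa$, the following are equivalent.
\begin{enumerate}
\item There are $\kappa$ mutually indiscernible sequences and an element $a$ such that none of the sequences is indiscernible over $a$.
\item There are formulas $\phi_\alpha(x,y_\alpha)$ and tuples $b_{\alpha,i}$, for $\alpha<\kappa$ and $i<\omega$, such that for each $\eta\colon\kappa\to\omega$ some element satisfies $\phi_\alpha(x,b_{\alpha,i})$ exactly for the pairs $(\alpha,i)$ with $i=\eta(\alpha)$.
\end{enumerate}
\end{fact}

The theory has \emph{dp-rank $\kappa$} if these conditions hold for $\kappa$ and fail for the next cardinal $\kappa^+$. By (2), naming constants and definable relations does not affect the dp-rank, so we may use the language $L_P^E$.

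\begin{proof}[Proof of Theorem~\ref{thm:dp}]
The formulas $v_p(x)=v_p(y)$ for $p\in P$, with parameters $p^i$ for $i<\omega$, witness (2) for $\kappa=|P|$. Indeed, for finite $F\subseteq P$ the integer $\prod_{p\in F}p^{\eta(p)}$ meets the requirements at all primes in $F$, and compactness applies.

Now suppose that sequences $I_\alpha$, $\alpha<|P|^+$, and an element $a$ witness (1). Each $I_\alpha$ has increasing tuples $b_\alpha,b'_\alpha$ with the same type over $\emptyset$ but different types over $a$. By Theorem~\ref{thm:QE} and Lemma~\ref{lem:normal}, after possibly exchanging the two tuples, some formula
\[
s(y)\dv Na-t(y),
\]
depending on $\alpha$, holds of $b_\alpha$ and fails of $b'_\alpha$. Here $s$ is not a nonzero constant, because $t(b_\alpha)$ and $t(b'_\alpha)$ have the same residue modulo every positive integer. If $s$ is the constant $0$, the choice of $p$ is immaterial. So in all cases we may take $p\in P$.

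Two indices, say $0$ and $1$, share the same $p$, and after scaling they share the same $N$. For $\alpha=0,1$ let $B_\alpha$ and $B'_\alpha$ be the $p$-balls given by $b_\alpha$ and $b'_\alpha$, so that $Na\in B_\alpha\setminus B'_\alpha$. Since $B_0$ and $B_1$ meet, we may assume by symmetry that $B_0\subseteq B_1$. But $I_1$ is indiscernible over $I_0$, so also $B_0\subseteq B'_1$. Thus $Na\in B'_1$, a contradiction.
\end{proof}

\section{No structure lies strictly between $(\Z,+,0)$ and $\cZ_p$}\label{sec:min}

Fix a prime $p$, and a structure $\cR$ which is an expansion of $(\Z,+,0)$ and a reduct of $\cZ_p$.

\subsection{Preliminaries}

A set $Y\subseteq\Z$ is \emph{periodic}, with \emph{period} $M\ge1$, if $Y+M=Y$. For $X\subseteq\Z^n\times\Z$ and $b\in\Z^n$, let $X_b=\{x:(b,x)\in X\}$. We allow $n=0$. A \emph{definable family} is the family of fibres of a definable set, with $b$ ranging over a definable set.

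\begin{lem}\label{lem:fibres}
Let $X\subseteq\Z^n\times\Z$ be definable in $\cR$. There are $N,m\ge1$ and terms $t_1(y),\dots,t_l(y)$ with the following properties.
\begin{enumerate}
\item Outside the set $E_b=\{x: Nx=t_i(b)\text{ for some }i\}$, each fibre $X_b$ agrees with a periodic set $Y_b$, which has a period $mp^k$ for some $k$ depending on $b$.
\item The groups $H_b=\{h\in\Z:Y_b+h=Y_b\}$ form a definable family in $\cR$.
\end{enumerate}
\end{lem}

\begin{proof}
By Theorem~\ref{thm:QE} and Lemma~\ref{lem:normal}, $X$ is defined by a Boolean combination of formulas in $y$ and formulas $Nx\in B_{q_i}(t_i(y),s_i(y))$, $1\le i\le l$, where $s_i$ is constant if $q_i\neq p$. Let $m$ be the product of $|s_i|$ over those $i$ for which $s_i$ is a nonzero constant. Fix $b$. If $s_i(b)\ne0$, the $i$-th formula defines a set with a period which is $m$ or a power of $p$. If $s_i(b)=0$, it defines a subset of $E_b$. Replacing the sets of the second kind by $\emptyset$ in the Boolean combination gives $Y_b$. This proves (1).

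The symmetric differences $X_b\sd(X_b+h)$ and $Y_b\sd(Y_b+h)$ agree outside $E_b\cup(E_b+h)$, which has at most $2l$ elements. The second one is periodic, so it is empty or infinite. Therefore
\[
h\in H_b\iff|X_b\sd(X_b+h)|\le 2l,
\]
and the right-hand side is a first-order condition in $(\Z,+,X)$. This proves (2).
\end{proof}

\begin{lem}\label{lem:chain}
Suppose that $\cR$ has a definable family of groups $G_b=p^{k(b)}\Z$ in which $k(b)$ is unbounded. Then $\cR$ defines $|_p$.
\end{lem}

\begin{proof}
Let $K$ be the set of all values $k(b)$. The set
\[
W=\bigcup_b\,(G_b\setminus pG_b)=\{x:v_p(x)\in K\}
\]
is definable, so by Lemma~\ref{lem:fibres} it differs in finitely many points from a set with some period $M$. As $K$ is infinite, $W$ contains infinitely many multiples of $M$, and hence all but finitely many. In particular $Mp^j\in W$ for all large $j$, so $K$ contains all integers from some $k_0$ on. Now, as in the last step of the proof in \cite{AD},
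\[
x\dv x'\iff\forall b\,(x\in G_b\to x'\in G_b)\ \wedge\bigwedge_{k<k_0}\bigl(D_{p^k}(x)\to D_{p^k}(x')\bigr).\qedhere
\]
\end{proof}

\subsection{Proof of the theorem}

\begin{proof}[Proof of Theorem~\ref{thm:min}]
Assume that $\cR$ does not define $|_p$. We show by induction on $n$ that every subset of $\Z^n$ definable in $\cR$ is definable in $(\Z,+,0)$. This is trivial for $n=0$.

Let $X\subseteq\Z^n\times\Z$ be definable in $\cR$, and apply Lemma~\ref{lem:fibres}. The groups $G_b=\{h:mh\in H_b\}$ form a definable family. Each contains a power of $p$, so $G_b=p^{k(b)}\Z$ for some $k(b)$. By Lemma~\ref{lem:chain}, the numbers $k(b)$ have a maximum $k$. Thus $M=mp^k$ is a period of every $Y_b$.

Let $\Theta$ consist of the following formulas $\theta(x,y)$, all of which can be written in $(\Z,+,0)$ with parameters:
\[
Nx=t_i(y)\quad(1\le i\le l),\qquad\qquad x\notin E_y\wedge D_M(x-r)\quad(0\le r<M).
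\]
For each $b$ the sets $\theta(\Z,b)$ cover $\Z$, and each of them is contained in $X_b$ or disjoint from it. So, putting $A_\theta=\{b\in\Z^n:\theta(\Z,b)\cap X_b\ne\emptyset\}$, we have
\begin{equation}\label{eq:rebuild}
(b,x)\in X\iff\bigvee_{\theta\in\Theta}\bigl(\theta(x,b)\wedge b\in A_\theta\bigr).
\end{equation}
The sets $A_\theta\subseteq\Z^n$ are definable in $\cR$, hence by induction in $(\Z,+,0)$. By \eqref{eq:rebuild}, so is $X$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:ext}]
Let $\cR^*$ be the intermediate structure. Each of its $\emptyset$-definable relations is given by a parameter-free formula in $\{+,0,1,|_p\}$. Interpret these formulas in $\Z$, and let $\cR$ be the structure with the resulting basic relations. Since every integer is $\emptyset$-definable from $+$ and $1$, Theorem~\ref{thm:min} shows that either $|_p$ is $\emptyset$-definable in $\cR$, or every basic relation of $\cR$ is $\emptyset$-definable in $(\Z,+,0,1)$. The correctness of each such definition is expressed by a sentence in $\{+,0,1,|_p\}$, so the same definitions work in $\Z^*$.
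\end{proof}

\section{Intermediate structures for several valuations}\label{sec:several}

The method of the last section also gives the following statement, which we have not seen in the literature.

\begin{thm}
Let $\cR$ be an expansion of $(\Z,+,0)$ and a reduct of $\cZ_P$, and let $Q$ be the set of $p\in P$ such that $\cR$ defines $|_p$. Then $\cR$ is interdefinable with $\cZ_Q$.
\end{thm}

\begin{proof}
Let $X\subseteq\Z^n\times\Z$ be definable in $\cR$. Define it by $\psi(Nx,y)$ as in Lemma~\ref{lem:normal}, and let $F$ be the finite set of primes of the ball formulas in $\psi$. The proofs of Lemmas~\ref{lem:fibres} and~\ref{lem:chain} apply to $\cR$. The only change is that the period of $Y_b$ is now a product of powers of primes in $F$. Write $H_b=h_b\Z$ with $h_b\ge1$.

We first show that if $v_p(h_b)$ is unbounded, then $p\in Q$. Certainly $p\in P$, since otherwise the $p$-ball formulas have constant left-hand sides. The definable set $W=\bigcup_b(H_b\setminus pH_b)$ differs in finitely many points from a set with some period $up^e$, where $p\nmid u$. Any $b$ with $v_p(h_b)\ge e$ contributes infinitely many multiples of $up^e$ to $W$, so $W$ contains all but finitely many of them. Thus for every large $k$ there is $b$ with $up^k\in H_b\setminus pH_b$, and for this $b$ the group $G_b=\{h:uh\in H_b\}$ equals $p^k\Z$. Discard all $b$ such that $G_b\subseteq q\Z$ for some $q\in F\setminus\{p\}$. Lemma~\ref{lem:chain} applies to the remaining groups $G_b$, so $p\in Q$.

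We may therefore put $M=\prod_{p\in F\setminus Q}p^{\max_b v_p(h_b)}$. Form $\Theta$ as before, but split each formula $x\notin E_y\wedge D_M(x-r)$ according to the truth values at $(Nx,y)$ of the $q$-ball formulas of $\psi$ with $q\in Q$. All members of $\Theta$ can be written in $\cZ_Q$.

Suppose that $x$ and $x'$ satisfy the same one of these split formulas, with $y=b$. Choose $z\notin E_b$ congruent to $x$ modulo high powers of the primes in $F\cap Q$, and to $x'$ modulo high powers of the primes in $F\setminus Q$. Then $Nz$ and $Nx'$ lie in the same balls of $\psi$, and $h_b$ divides $z-x$. Hence
\[
x'\in X_b\iff z\in X_b\iff x\in X_b.
\]
So each $\theta(\Z,b)$ is again contained in $X_b$ or disjoint from it, and \eqref{eq:rebuild} holds. By induction on $n$, the set $X$ is definable in $\cZ_Q$.
\end{proof}

\end{document}
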